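\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\Sq}{\mathrm S^2}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\numberwithin{equation}{section}

\begin{document}

\title[Vertex-transitive extremal covers and tight $5$-designs]
{Vertex-transitive extremal covers of complete graphs and transitive tight spherical $5$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
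Abelian distance-regular covers of complete graphs with an extremal eigenvalue produce equiangular lines that attain the absolute bound. We prove that a set of $d(d+1)/2$ equiangular lines in $\R^d$, $d\ge2$, can have a transitive symmetry group only if $d\in\{2,3,7,23\}$. Equivalently, no tight spherical $5$-design in dimension greater than $23$ is an orbit of a finite group. Neither primitivity nor a bound on the permutation rank is assumed. It follows that the six known extremal double covers are the only vertex-transitive ones. We obtain a corresponding result for covers of even index whose covering group has a cyclic Sylow $2$-subgroup. The proof uses the classification of finite simple groups.
\end{abstract}

\maketitle

\noindent{\it Keywords:} distance-regular graph, antipodal cover, regular two-graph, equiangular lines, tight spherical design, finite simple group.

\noindent{\it 2020 MSC:} 05E18; 05E30; 05B30; 20C33

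\section{Introduction}

An \emph{$(n,r,\mu)$-cover} is an antipodal distance-regular graph of diameter $3$ that has $n$ antipodal classes, called \emph{fibres}, each of size $r$, and in which two vertices at distance $2$ have $\mu$ common neighbours. The automorphisms that preserve every fibre form the \emph{covering group}. The cover is \emph{abelian} if this group is abelian and regular on the fibres \cite{GH}. Every double cover is abelian, and double covers correspond to regular two-graphs.

Each nontrivial character $\phi$ of the covering group of an abelian cover gives two sets of $n$ equiangular lines, which are real when $\phi^2=1$ \cite{CGSZ}. The \emph{absolute bound} says that there are at most $d(d+1)/2$ equiangular lines in $\R^d$ and at most $d^2$ in $\C^d$. We call an abelian cover \emph{extremal} if its lines attain the real bound (for even $r$) or the complex bound (for odd $r$). Coutinho, Godsil, Shirazi and Zhan \cite{CGSZ} determined the feasible parameters of extremal covers. Tsiovkina then posed the following problem.

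\begin{prob}[{\cite[Problem 1.2]{Tsi}}]\label{problem}
Determine the extremal covers that admit a vertex-transitive group with few orbits on arcs.
\end{prob}

She settled the case of one orbit \cite{Tsi24}, and for odd $r$ she reduced the case of two orbits to a short list of configurations \cite{Tsi}. In fact, for odd $r$ no symmetry is needed: Iverson and Mixon \cite{IM1,Iv} showed that only the parameters $(9,3,3)$ occur. Indeed, the tensor squares of $d^2$ equiangular vectors in $\C^d$ form an equiangular tight frame in dimension $d(d+1)/2$. This frame belongs to the nontrivial character $\phi^2$, so $d(d+1)/2\in\{d,d^2-d\}$ and $d=3$. Thus the configurations left in \cite{Tsi} do not exist, and Problem~\ref{problem} concerns the real bound.

A set of $d(d+1)/2$ equiangular lines in $\R^d$ is the same thing as a tight spherical $5$-design \cite{DGS}. Examples are known for $d=2,3,7,23$, and they are unique in these dimensions (see \cite{GS,BMV}). Whether there are others is a long-standing open question. If $d>3$, then $d=t^2-2$ for an odd integer $t$ \cite{LS}. Bannai, Munemasa and Venkov \cite{BMV}, Nebe and Venkov \cite{NV} and recently Xu \cite{Xu} used lattices to exclude infinitely many values of $t$, including $7$ and $9$. Infinitely many values remain, the first being $t=11$. On the side of symmetry, doubly transitive sets of real lines are classified \cite{Taylor,IM2}. Our main result needs only transitivity and covers all $t$.

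\begin{theorem}\label{main}
Let $X$ be a set of $d(d+1)/2$ equiangular lines in $\R^d$, $d\ge 2$. If a group of isometries permutes $X$ transitively, then $d\in\{2,3,7,23\}$.
\end{theorem}

So the hexagon, the icosahedron, and the configurations of $56$ points in $\R^7$ and $552$ points in $\R^{23}$ are the only tight $5$-designs that are group orbits. By Lemma~\ref{sym2} below, the symmetry group of any further example must act reducibly on $\R^d$. The complex situation is quite different: Zauner's conjecture asserts that a transitive set of $d^2$ equiangular lines exists in every $\C^d$.

For covers we obtain the following, with no restriction on the number of orbits on arcs.

\begin{theorem}\label{covers}
Let $\Gamma$ be an extremal $(n,r,\mu)$-cover with $r$ even and with covering group $K$, and let $G\le\aut(\Gamma)$ be transitive on the set of fibres.
\begin{itemize}
\item[$(1)$] If $r=2$, then $\Gamma$ is the hexagon, the icosahedron graph, the Taylor extension of the Schl\"afli or the McLaughlin graph, or the distance-$2$ graph of one of these two extensions.
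\item[$(2)$] If $r\ge4$ and $G$ normalizes a subgroup of index $2$ in $K$, then $(n,r,\mu)=(28,4,8)$. The hypothesis on $G$ holds whenever the Sylow $2$-subgroup of $K$ is cyclic.
\end{itemize}
\end{theorem}

The only case of Problem~\ref{problem} not decided here is that of even $r\ge4$ with no $G$-invariant subgroup of index $2$ in $K$.

The proof of Theorem~\ref{main} starts from the usual proof of the absolute bound, which identifies the permutation module on $X$ with the symmetric square of $\R^d$. As in G.~Higman's treatment of the Moore graph of valency $57$ (see \cite[Chapter 3]{Cam}), we compare character values with numbers of fixed points. This shows that the character of $\R^d$ has absolute value at most $t+2$ on every element of prime order. Also, since $d=t^2-2$, every prime divisor of $d$ is congruent to $\pm1$ modulo $8$. These two facts force the group to be almost simple and eliminate most simple groups. The remaining ones are eliminated by using the lines themselves.

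Section~\ref{prelim} contains the basic lemmas. Theorem~\ref{main} is proved in Section~\ref{proofmain} and Theorem~\ref{covers} in Section~\ref{proofcovers}.

\section{Preliminaries}\label{prelim}

For a positive integer $N$, we write $N_p$ and $N_{p'}$ for its $p$-part and $p'$-part. The $j$th cyclotomic polynomial is $\Phi_j$, and $V^E$ is the space of vectors of $V$ fixed by a group $E$. Names of simple groups follow \cite{Atlas}.

In this section and the next we assume that $X$ is a counterexample to Theorem~\ref{main}, and we use the following notation.
\begin{itemize}
\item $V=\R^d$, $n=d(d+1)/2$ and $d=t^2-2$. Here $t$ is odd, and $t\ge11$ by \cite{BMV}.
\item On each line we choose a vector $x$ with $(x,x)=t$, and we use the same letter for the line. Then $(x,y)=\pm1$ for distinct lines, and for all $v\in V$ (see \cite{DGS,NV})
\begin{equation}\label{moments}
\sum_{x\in X}(x,v)\,x=\frac{t(d+1)}2\,v,\qquad \sum_{x\in X}(x,v)^4=\frac{3(d+1)}2\,(v,v)^2 .
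\end{equation}
\item $G\le SO(V)$ is transitive on $X$, and $H$ is the stabilizer of a line. Since $d$ is odd, the restriction to $SO(V)$ loses nothing. The group $G$ is faithful on $X$, because no two lines of $X$ are orthogonal.
\item $\chi$ is the character of $G$ on $V$, and $\pi$ is the permutation character on $X$. The values of $\chi$ are integers, as $G$ preserves the lattice spanned by the vectors $x$.
\item $\eta=(t+2)/d$. Note that $\eta<1/(t-2)$ and $(t+2)^2<2d$.
\end{itemize}

\begin{lemma}\label{elem}
\begin{itemize}
\item[$(1)$] Any $t$ lines of $X$ are linearly independent.
\item[$(2)$] A subspace of dimension $\delta$ contains at most $\delta(t^2-1)/(t^2-\delta)$ lines of $X$.
\item[$(3)$] We have $d\equiv7\pmod 8$, and every positive divisor of $d$ is congruent to $\pm1$ modulo $8$. In particular, $d$ is prime to $30$.
\item[$(4)$] The number $d+1$ is not a power of $2$.
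\end{itemize}
\end{lemma}
\begin{proof}
The Gram matrix in (1) is strictly diagonally dominant, and (2) is the relative bound \cite{LS}. For (3), note that $2$ is a square modulo every prime divisor of $t^2-2$. Finally, $(t-1)(t+1)$ is a power of $2$ only for $t=3$.
\end{proof}

\begin{lemma}\label{sym2}
The permutation module $\R[X]$ is isomorphic to $\Sq V$, so that
$$\pi(g)=\tfrac12\big(\chi(g)^2+\chi(g^2)\big).$$
A subgroup $E\le G$ has $\dim(\Sq V)^E$ orbits on $X$. It is transitive if and only if it is irreducible on $V$, and then it is absolutely irreducible.
\end{lemma}
\begin{proof}
The $n$ tensors $x\otimes x$ have Gram matrix $(t^2-1)I+J$, of determinant $t^2(t^2-1)^n/2$. So they form a basis of $\Sq V$, which $G$ permutes. A group of isometries is irreducible if and only if it fixes a unique quadratic form up to scalars. An irreducible real representation of odd dimension is absolutely irreducible.
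\end{proof}

\begin{lemma}\label{small}
\begin{itemize}
\item[$(1)$] If $g\in G$ is an involution, then $\chi(g)$ is odd, $|\chi(g)|\le t+2$, and
$$d\le \frac{12}5\cdot\frac{|g^G|}{|g^G\cap H|},\qquad\text{where } g^G\cap H\ne\varnothing .$$
\item[$(2)$] If $g\in G$ has odd prime order, then $|\chi(g)-1|\le t$.
\item[$(3)$] If $E\le G$ has prime exponent, then $\dim V^E\le d/|E|+t+2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $\chi(g)\equiv d\pmod 2$ and $\pi(g)=(\chi(g)^2+d)/2>0$. The two eigenspaces of $g$ are orthogonal, so all fixed lines lie in one of them. Let its dimension be $(d+y)/2$, where $y=\pm\chi(g)<d$. Lemma~\ref{elem}(2) gives
$$\frac{y^2+d}2\le\frac{(d+y)(d+1)}{d+4-y},\qquad\text{that is,}\qquad (d-y)\big((y-2)^2-t^2\big)\le0 .$$
Hence $|y|\le t+2$ and $\pi(g)\le(t+1)^2$. Therefore
$$\frac{|g^G|}{|g^G\cap H|}=\frac n{\pi(g)}\ge\frac{d(t-1)}{2(t+1)}\ge\frac{5d}{12}.$$

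(2) Let $p$ be the order of $g$ and $y=\chi(g)=\chi(g^2)$. The $y(y+1)/2$ fixed lines lie in the fixed space of $g$, which has dimension $(d+(p-1)y)/p$. Now Lemma~\ref{elem}(2) rearranges to
$$(d-y)\big((p-1)y^2-(p+1)y-2(d+1)\big)\le0 .$$
Since $(p-3)(y^2-y)\ge0$, we get $y^2-2y\le d+1=t^2-1$.

(3) Average $\chi$ over $E$.
\end{proof}

We use the classification of finite simple groups and its standard consequences \cite{GLS}. We also use the fact that every nonabelian finite simple group has a class of involutions that is invariant under all automorphisms \cite[Lemma 12.1]{FGS}. We call an involution in such a class \emph{stable}.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Reduction to almost simple groups}

\begin{prp}\label{almostsimple}
The group $G$ is almost simple.
\end{prp}
\begin{proof}
Let $N$ be a minimal normal subgroup of $G$. By Lemma~\ref{sym2}, $V^N=0$.

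1. Suppose that $N$ is abelian. As $d$ is odd, $N$ is an elementary abelian $2$-group. Then $V$ is a sum of $d/e>1$ weight spaces of a common dimension $e$. By Lemma~\ref{sym2}, $N$ has $d(e+1)/2$ orbits on $X$. They all have length $(d+1)/(e+1)=2^j$. By Lemma~\ref{elem}(3) and (4), $e\ge7$. Since $|N|>d/e>2^j$, we have $|N|\ge2(d+1)/(e+1)$. On the other hand,
$$|N|\,de=\sum_{g\in N}\chi(g)^2<d^2+2d|N|,$$
so $|N|<d/(e-2)$. These two bounds are incompatible for $e\ge7$.

2. Suppose that $G$ has two minimal normal subgroups $N_1$ and $N_2$. Let $\psi_i$ be an irreducible constituent of $\chi$ on $N_i$, of degree $d_i$. Let $z_i\in N_i$ be a product of conjugate stable involutions, one from each simple factor. Then $\chi(z_i)=(d/d_i)\psi_i(z_i)$ and $\psi_i(z_i)$ is odd, so $d/d_i\le t+2$. The number $d_1d_2$ divides $d$, and $(d/d_1)(d/d_2)<2d$. Hence $d=d_1d_2$. Now both $d_i$ lie between $d/(t+2)>t-2$ and $t+2$. Being odd, they are at least $t$, and so $d\ge t^2$, a contradiction.

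3. Suppose that $N=S^m$ with $S$ simple and $m\ge2$. Let $\psi_1\otimes\dots\otimes\psi_m$ be a constituent of $\chi$ on $N$, and let $k$ be the number of its $G$-conjugates. Put $f_i=\psi_i(1)$, so that $kf_1\cdots f_m$ divides $d$. Let $z$ be a stable involution of $S$, let $z_i$ be its copy in the $i$th factor, and put $\rho_i=\psi_i(z)/f_i$. Then $|\rho_i|\ge1/f_i$, and
$$\sum_i\chi(z_i)=d\sum_i\rho_i,\qquad \sum_{i\ne i'}\chi(z_iz_{i'})=d\sum_{i\neq i'}\rho_i\rho_{i'} .$$
By Lemma~\ref{small}(1),
\begin{equation}\label{rho}
\Big|\sum_i\rho_i\Big|\le m\eta,\qquad \sum_i\rho_i^2\le m\eta\,(m-1+m\eta).
\end{equation}
If the stabilizer of our constituent is transitive on the factors, then all $\rho_i$ are equal and all $f_i$ are equal. Then $1/f_1\le\eta$, so $f_1\ge t$ and $d\ge t^2$, which is false. This stabilizer has index $k$, which is prime to $30$. Hence $k\ge7$ and $m\ge7$.

Let $j$ be the number of nontrivial $\psi_i$, and let $f=\min f_i$. We have $m-2j\le\sum\rho_i<m/9$, so $m<9j/4$ and $j\ge4$. Also $t^2>d\ge7^{j+1}$, which gives $m\eta<1/10$. The second inequality in \eqref{rho} now yields
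$$t-2<f^2m(m-0.9).$$
If $f=1$, this gives $7^{(j+1)/2}<5.1j^2+2$, which is false for $j\ge4$. If $f\ge7$, then $t^2>7f^m$, and we get $7^{(m-3)/2}<m(m-0.9)+1$, which is false for $m\ge7$.
\end{proof}

From now on $S$ denotes the socle of $G$.

\begin{lemma}\label{odd}
We may assume that $|G:S|$ is odd. Then $\chi$ restricts to $S$ as a sum of $k$ distinct conjugates of a real irreducible character $\psi$. Thus $d=k\psi(1)$, where $k$ divides $|\out(S)|$, and $(d+1)/2$ divides $|S|/\psi(1)$. If $k=1$, we may assume that $G=S$.
\end{lemma}
\begin{proof}
The group $\out(S)$ has a normal subgroup of odd order whose quotient is a $\{2,3\}$-group. For groups of Lie type, it is generated by the diagonal automorphisms of odd order and the field automorphisms of order prime to $6$. Hence $G$ has a normal subgroup $G_1\ge S$ such that $|G_1:S|$ is odd and $G/G_1$ is a $\{2,3\}$-group. Since $d$ is prime to $6$, the group $G_1$ is irreducible, and so transitive. We replace $G$ by $G_1$.

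Complex conjugation fixes one of the odd number of constituents of $\chi$ on $S$, so all of them are real. A homogeneous component has the form $W\otimes E$, where $W$ affords $\psi$ and both $W$ and $E$ are real of odd dimension. Each element $g$ of the inertia group acts on it as $g_W\otimes g_E$ for a unique $g_W\in SO(W)$. So $g\mapsto g_E$ is an irreducible real representation, of odd dimension, of a group of odd order. Therefore $\dim E=1$. By Lemma~\ref{sym2}, $S$ has $k$ orbits on $X$, each of length $\psi(1)(d+1)/2$.
\end{proof}

\subsection{Case of an alternating or sporadic socle}

\begin{prp}\label{altspor}
The group $S$ is not alternating or sporadic, and it is not one of ${}^2F_4(2)'$, $L_3(4)$, $G_2(3)$, ${}^3D_4(2)$, $F_4(2)$, ${}^2E_6(2)$.
\end{prp}
\begin{proof}
In all these cases $k=1$, so $G=S$. By \cite{Atlas}, no sporadic group and none of the six listed groups has an irreducible character of degree $t^2-2$ with $t\ge11$.

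Let $S=A_m$. If $m\le22$, then $d$ divides $7^3\cdot17$ by Lemma~\ref{elem}(3), so $d=119$ and $m\ge17$. Let $g$ be a $3$-cycle, so that $|g^G|=m(m-1)(m-2)/3$.

We claim that $d<|g^G|$. We have $\chi(g)\ne0$, since $3\nmid d$. If $\chi(g)=-1$, then the odd number $d$ divides the even number $|g^G|$. Otherwise $0<\pi(g)\le(t+1)(t+2)/2$ by Lemma~\ref{small}(2). Then $H$ contains at least two conjugates of $g$, and $|g^G|\ge2n/\pi(g)>d$.

The character $\chi$ lies under a character $\chi^\lambda$ of the symmetric group of degree at most $2d$. By Rasala \cite{Ras}, if $m\ge15$ and both the first row and the first column of $\lambda$ have length at most $m-4$, then
$$\chi^\lambda(1)\ge m(m-1)(m-2)(m-7)/24 .$$
This number is at least $2|g^G|$ for $m\ge23$, and it exceeds $238$ for $m\ge17$. So we may assume that $\lambda_1\ge m-3$. By Frobenius' formula, $|g^G|\chi(g)/d$ is the sum of the squared contents of $\lambda$ minus $\binom m2$. For $m\ge 17$ this is at least
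$$\sum_{i=0}^{m-4}i^2-\binom m2>\frac{|g^G|}2 .$$
Hence $\chi(g)>d/2$, contrary to Lemma~\ref{small}(2).
\end{proof}

\subsection{Groups of Lie type}

We may now write $S=\bG^F/Z(\bG^F)$, where $\bG$ is a simple simply connected algebraic group and $S$ is defined over $\F_q$, $q=p^f$. Let $B=UT$ be a Borel subgroup of $\bG^F$, and let $G^*=\bG^{*F}$ be the dual group. We recall some facts from \cite{Carter,GM}.

The character $\psi$ lies in the Lusztig series of a semisimple element $s\in G^*$. As $\psi$ is real, $s$ is conjugate to $s^{-1}$. Put
$$C=C^\circ_{\bG^*}(s),\qquad c=|C_{G^*}(s):C^F|,\qquad D=\tfrac12(\dim\bG^*-\dim C).$$
The number $c$ divides $|Z(\bG^F)|$, and $\psi(1)=|G^*:C_{G^*}(s)|_{p'}\,\lambda(1)$ for a unipotent character $\lambda$ of $C_{G^*}(s)$.

A nontrivial unipotent character of a connected group has degree divisible by $p$, unless the group has a factor of type $B_j(2)$, $C_j(2)$, $F_4(2)$, $G_2(2)$ or $G_2(3)$, or a Suzuki or Ree factor over the prime field \cite[Theorem 6.8]{Malle}. So, by Proposition~\ref{altspor}, if $p\nmid\psi(1)$ and $S\ne Sp_{2m}(2)$, then $\lambda(1)=1$ and $s\ne1$. In that case $\psi$ has $c$ conjugates under diagonal automorphisms. Apart from the Suzuki and Ree groups, we then have
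\begin{equation}\label{degree}
c\,\psi(1)=|G^*:C^F|_{p'}=\prod_j\Phi_j(q)^{e_j}\ge(q-1)^D,
\end{equation}
where the product is a polynomial in $q$ of degree $D$. Here $e_j=0$ if and only if $C$ contains a Sylow $\Phi_j$-torus of $\bG^*$.

\begin{lemma}\label{eigenspace}
Let $G=S$ be classical and $p\nmid d$. Suppose that a preimage of $s$ has an eigenspace of dimension $a$ and codimension $b>0$ on the natural module of $G^*$, and that this eigenspace is non-degenerate if a form is present. Suppose also that either $q$ is odd and $s^2=1$, or $q\ge8$ is even, $S$ is linear or unitary, and $b=2$. Then $a\le5$.
\end{lemma}
\begin{proof}
Suppose that $a\ge6$, and let $m=a+b$. Let $\nu_m$ and $\nu_a$ be the numbers of singular points in the natural module and in the eigenspace; in the linear case all points count as singular. The element $s$ lies in a Levi subgroup $L^*$ of the stabilizer of a singular point of the eigenspace. Let $RL$ be the corresponding parabolic subgroup of $\bG^F$, with unipotent radical $R$.

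In a group with connected centre, the semisimple character attached to $s$ is a constituent of the Harish-Chandra induction of the semisimple character of $L$ attached to $s$. We apply this to a regular embedding of $\bG$. The $c$ conjugates of $\psi$ have $R$-fixed spaces of equal dimension, so Frobenius reciprocity gives
$$\dim V^R\ge\frac1c\,|L^*:L^*\cap C^F|_{p'}=d\,\frac{\nu_a}{\nu_m}.$$
If $S$ is unitary and $q$ is even, let $E$ be an elementary abelian subgroup of $R$ of order $q^{m-2}$. Otherwise let $E=R$. Then $E$ has exponent $p$ and order at least $q^{m-2}$, and $|E|=q^{2m-3}$ if $S$ is unitary and $q$ is odd. By Lemma~\ref{small}(3),
$$\frac{\nu_a}{\nu_m}-\frac1{|E|}<\frac1{t-2}.$$

Put $x=q^{2b}$ in the unitary case and $x=q^b$ otherwise. The order formulas give
$$\frac{\nu_a}{\nu_m}-\frac1{|E|}>\frac5{6x},\qquad cd\ge\frac23\,x^{a/2}.$$
In the first estimate the worst case is orthogonal, where $x\nu_a/\nu_m\ge(1-q^{-2})/(1+q^{-3})\ge6/7$ and $x/|E|\le1/81$. In the second, the factors belonging to the $b$-dimensional complement cost at most $1+1/q\le4/3$, and all other factors together cost less than $9/8$.

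Thus $t-2<6x/5$. Since $t\ge11$, we get $x>7.5$ and $d<t^2<2.16x^2$. Hence $x\le x^{a/2-2}<3.24c$, and so $c>2$. This is possible only if $c=4$ and $a=b$, and then $x\ge3^6$, a contradiction.
\end{proof}

\subsection{Case of odd characteristic}

In this subsection $p$ is odd.

\begin{lemma}\label{principal}
The character $\psi$ is a constituent of $\Ind_B^{\bG^F}\theta$ for a character $\theta$ of $T$ with $\theta^2=1$, and $k=1$. In particular, $s^2=1$, the element $s$ lies in a maximally split torus, and the squares of elements of $T$ act trivially on $V^U$.
\end{lemma}
\begin{proof}
Let $W$ be a real module affording $\psi$. As $|U|$ and $\dim W$ are odd, $\dim W^U$ is odd. So $T$ has a real eigenvector in $W^U$, which provides $\theta$. The other characters of $T$ on $W^U$ are conjugate to $\theta$ under the Weyl group.

Let $\varepsilon\in\C B$ be the idempotent of $\theta$. The constituents of $\Ind_B^{\bG^F}\theta$ are determined by their restrictions to the algebra $\varepsilon\C\bG^F\varepsilon$. This algebra is spanned by the elements $\varepsilon\dot w\varepsilon$, with $w$ in the Weyl group. The standard diagonal and field automorphisms fix $B$, $T$, $\theta$ and each coset $\dot wT$. So they multiply each $\varepsilon\dot w\varepsilon$ by a value of $\theta$, that is, by $\pm1$. Hence the square of any product of such automorphisms fixes $\psi$. Every element of $\out(S)$ of order prime to $6$ is represented by such a square. So $k$ is a $\{2,3\}$-number, and $k=1$.
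\end{proof}

We therefore take $G=S$.

\begin{prp}\label{pdivides}
The prime $p$ does not divide $d$.
\end{prp}
\begin{proof}
Suppose that $p\mid d$. Then $p\ge7$ and $p\nmid t(t^2-1)$. Let $\Lambda$ be the $\Z_p$-lattice spanned by the vectors $x$, and let $Q\le U$ be a Sylow $p$-subgroup of $H$. As $p\mid n$, we have $Q\ne U$. Let $Y_0$ be the set of lines fixed by $Q$.

By \eqref{moments}, $\Lambda$ is a direct summand of the monomial module on the vectors $x$. So it is a relatively $Q$-projective $p$-permutation module. The determinant in the proof of Lemma~\ref{sym2} is a unit in $\Z_p$, so $\Sq\Lambda\cong\Z_p[X]$. Applying the Brauer construction \cite{Broue}, we obtain an isomorphism of $N_G(Q)/Q$-modules
\begin{equation}\label{brauer}
\Sq\big(\Lambda(Q)\big)\cong\F_p[Y_0].
\end{equation}
In particular $\Lambda(Q)\ne0$. Since $\Lambda$ is relatively $Q$-projective, $\Lambda(Q)$ is projective for $N_G(Q)/Q$, and the Brauer map sends $\End_G(\Lambda)=\Z_p$ onto its endomorphism ring. A projective module with only scalar endomorphisms is simple. Hence $O_p(N_G(Q)/Q)=1$. By the Borel--Tits theorem, $Q$ is the unipotent radical of a parabolic subgroup, which we may take to contain $B$. Then $\Lambda(Q)$ is the Steinberg module of the Levi factor, up to a linear character. Its dimension is $e=|U:Q|$, and $|Y_0|=e(e+1)/2$.

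\smallskip
1. Let $Q\ne1$. Then $S$ has relative rank at least $2$, and $Q$ contains an elementary abelian subgroup $E$ of order $p^2$. By Lemma~\ref{small}(3),
$$\dim V^E\le t^2/49+t+2\le t^2/7 .$$
So Lemma~\ref{elem}(2) gives
$$|Y_0|\le\tfrac76\,(t^2/49+t+2)<(t+1)(t+3)/8 .$$
Therefore $2e\le t$.

Let $Y$ be a $U$-orbit in $Y_0$. It has $e$ lines. As $|U|$ is odd, we can choose vectors on them that are permuted by $U$, and their sum lies in $V^U$. This sum is fixed by $h^2$ for every $h\in T$, by Lemma~\ref{principal}. Since $2e$ lines are independent, $h^2Y=Y$. Thus $h^2$ acts trivially on $\F_p[Y_0]^U$.

As a $B/Q$-module, $\Lambda(Q)$ is induced from a linear character of $T$. So the $U$-invariants of its symmetric square have a basis indexed by the sets $\{g,g^{-1}\}$ with $g\in U/Q$, and $T$ permutes this basis up to scalars by conjugation. By \eqref{brauer}, $h^2$ sends every $g\in U/Q$ to $g^{\pm1}$. But $U/Q$ contains a root subgroup on which, for each $\zeta\in\F_q^*$, some element of $T$ acts as multiplication by $\zeta^2$. Hence $q-1$ divides $8$, contrary to $p\ge7$.

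\smallskip
2. Let $Q=1$. Then $\chi$ is the Steinberg character, $d=|U|=q^N$, and $(q^N+1)/2$ divides $|S|$. By Zsigmondy's theorem, $S$ is $L_2(q)$ or $U_3(q)$. The second case would give $t^2=q^3+2$, and the only integer solutions of this equation have $q=-1$ (see \cite[Chapter 26]{Mordell}).

So $S=L_2(q)$ and $q=d\equiv7\pmod8$. We identify $V$ with the real functions of sum zero on the projective line. The group $H$ has order $q-1$, so it is the dihedral stabilizer of a pair of points, say $\{0,\infty\}$. Thus the lines of $X$ are indexed by the pairs of points. The group $H$ has two orbits on the points. Hence, for each $x\in X$, the number $(d+1)x(\omega)^2$ takes a value $\alpha$ on the pair belonging to $x$ and a value $\beta$ on all other points. We use $(x,x)=t$, and the second identity of \eqref{moments} with $v$ the projection to $V$ of the indicator function of a point. They give
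$$2\alpha+(d-1)\beta=t(d+1),\qquad 2\alpha^2+(d-1)\beta^2=3d(d+1).$$
The only non-negative solution is $\alpha=t^2+t-3$, $\beta=t-2$.

Now let $x$ and $y$ belong to disjoint pairs. Then
$$\pm(d+1)=(d+1)(x,y)=i\sqrt{\alpha\beta}+j\beta$$
for some integers $i$ and $j$. So $(d+1)/\sqrt\beta$ is an algebraic integer, and $t-2$ divides $(t^2-1)^2$. Hence $t-2$ divides $9$. This gives $t=11$ and $q=119$, which is not a prime power.
\end{proof}

\begin{prp}\label{oddchar}
The characteristic $p$ is not odd.
\end{prp}
\begin{proof}
By Lemma~\ref{principal} and Proposition~\ref{pdivides}, $s$ is an involution and $d=|G^*:C_{G^*}(s)|_{p'}$ is odd. Note that $q^4+q^2+1=\Phi_3(q)\Phi_6(q)$ is congruent to $3$ modulo $8$, so it does not divide $d$.

\smallskip
1. Let $S$ be exceptional. If $S={}^2G_2(q)$, then $q\ge27$ and $d=q^2-q+1$. So $t^2\equiv3\pmod9$, which is impossible. Otherwise, by \cite[Table 4.5.1]{GLS}, an involution centralizer of odd index has type $A_1A_1$ in $G_2$ and ${}^3D_4$, type $B_4$ in $F_4$, type $D_5T_1$ in $E_6$ and ${}^2E_6$, type $A_1D_6$ in $E_7$, and type $D_8$ in $E_8$. In each case $q^4+q^2+1$ divides $d$.

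\smallskip
For classical $S$, the element $s$ lies in a maximally split torus, so there are two possibilities. In the first, $C$ is the Levi factor of the stabilizer of a maximal totally singular subspace, and $S$ is of type $B_j$ $(j\ge3)$, $D_j$ $(j\ge4)$ or ${}^2A_{2j-1}$ $(j\ge2)$. Then $c\le2$, and $cd$ is a product of at least two factors $q^i+1$, so $d$ is even. Hence the second possibility holds: a preimage of $s$ has two eigenspaces, which are non-degenerate if there is a form. Let their dimensions be $a\ge b$. By Lemma~\ref{eigenspace}, $a\le5$.

\smallskip
2. Let $S$ be symplectic or orthogonal. The simple factors of $C$ have type $A_1$ or $B_2$. So if the rank is at least $3$, then $q^4+q^2+1$ divides $d$. If $S=PSp_4(q)$, then $d$ is $(q^2+1)/2$ or $(q+1)(q^2+1)/2$, and neither is congruent to $7$ modulo $8$.

\smallskip
3. Let $S$ be linear or unitary, and put $y=q$ or $y=-q$ respectively. Then $cd$ is the absolute value of the Gaussian binomial coefficient $\binom{a+b}{b}_y$, with $c=2$ if $a=b$ and $c=1$ otherwise. As $d$ is odd, $\binom{a+b}b/c$ is odd. This leaves the following pairs $(a,b)$.
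\begin{itemize}
\item $(1,1)$. Here $d=(q+1)/2$, and $\chi$ takes the values $(1\pm\sqrt q)/2$. So $q$ is a square and $d\equiv1\pmod4$.
\item $(2,1)$. Here $t^2=y^2+y+3$, that is, $(2t)^2-(2y+1)^2=11$. So $t=3$.
\item $(2,2)$. Here $d=\frac12(y^2+1)(y^2+y+1)$. The first factor is $1$ modulo $4$, so it is $1$ modulo $8$, and $y\equiv\pm1\pmod8$. Then $d\equiv1$ or $3\pmod8$.
\item $(4,1)$. Here $d=\Phi_5(y)$. If $y\ne3$, then $(2y^2+y)^2<4(d+2)<(2y^2+y+1)^2$. If $y=3$, then $d=121$.
\item $(4,2)$ and $(5,2)$. Here $q^4+q^2+1$ divides $d$.
\item $(4,3)$ and $(4,4)$. Here $\Phi_5(y)\Phi_6(y)\Phi_7(y)$ divides $d$. Modulo $8$ the three factors are $3+2y$, $2-y$ and $4+3y$. For every odd $y$, one of them is $\pm3$.
\end{itemize}
Each case contradicts $d=t^2-2$ with $t\ge11$.
\end{proof}

\subsection{Case of characteristic $2$}

Now $q=2^f$, and $p\nmid d$ automatically.

\begin{lemma}
The group $S$ is not a Suzuki or Ree group.
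\end{lemma}
\begin{proof}
If $S={}^2F_4(q)$ with $q\ge8$, then $s\neq 1$ and $15$ divides $|C_{G^*}(s)|$, since $d$ is prime to $15$. No nontrivial semisimple element has such a centralizer \cite{Shinoda}.

Let $S=Sz(q)$ and $\rho=\sqrt{2q}$. Since $5$ divides $q^2+1$, we have $\psi(1)=(q-1)(q\pm\rho+1)$. Also $k\le f<\rho$ and $\psi(1)\equiv\rho-1\pmod{2\rho}$, so $(d+1)_2\le\rho$. By Lemma~\ref{odd}, $d+1\le\rho(q+\rho+1)$. This is less than $\psi(1)$ for $q\ge32$. For $q=8$ we have $k=1$ and $d\le91$.
\end{proof}

Let $h$ be the dual Coxeter number of $\bG$. Put $h'=h+1$ if $S=U_m(q)$ with $m$ odd, and $h'=h$ otherwise. Let $\nu$ be the number of long root subgroups of $S$. Their $(q-1)\nu$ nontrivial elements form a single $G$-class of involutions, because $|G:S|$ is odd. By Lemma~\ref{small}(1),
\begin{equation}\label{classbound}
d\le\tfrac{12}5\,(q-1)\nu .
\end{equation}

\begin{lemma}\label{roots}
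Let $q\ge8$. Then $d<3.2\,q^{2h-2}$. If $(d+1)_2\le q$, then $d<3.2\,(d+1)_2\,q^{h'-1}$.
\end{lemma}
\begin{proof}
The number $\nu$ is the index of a parabolic subgroup whose unipotent radical has order $q^{2h-3}$. The order formulas give $\nu<\frac43q^{2h-3}$; the worst case is $L_m(q)$, where $\nu<q^{2m-1}/(q-1)^2$. So the first bound follows from \eqref{classbound}.

The group $U$ contains at least $q^{h'-2}$ long root subgroups when $h'=h$. Indeed, there is an $F$-stable long simple root $\alpha$, and its root subgroup has $q^{h-2}$ conjugates under $U$, as $\alpha+\beta$ is a root for exactly $h-2$ positive roots $\beta$. For $U_m(q)$ with $m$ odd, the points of a maximal totally isotropic subspace give at least $q^{m-3}$ long root subgroups in $U$. In all cases the number is at least $q^{2h-2-h'}$.

We may assume that $H\cap U$ has index $n_2=(d+1)_2/2$ in $U$. Then $H$ contains at least $q/n_2-1\ge q/(2n_2)$ involutions from each of these root subgroups. Now apply Lemma~\ref{small}(1).
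\end{proof}

In the linear and unitary groups of dimension $m$, scalars have odd order, so $s$ has a preimage that is conjugate to its inverse. Let $a$ be the multiplicity of its eigenvalue $1$, and write $m=a+2b$. The other eigenvalues come in inverse pairs, so
\begin{equation}\label{typeA}
D\ge2ab+b^2 .
\end{equation}
Moreover, the spectrum is invariant under multiplication by a primitive $c$th root of unity, so $D\ge m^2(1-1/c)/2$.

\begin{claim}\label{c1}
We have $q\ne4$. If $q\ge8$, then $c=1$.
\end{claim}
\begin{proof}
By \eqref{degree}, $c\psi(1)\equiv(-1)^{e_1}\pmod q$. Let $q\ge8$. By Lemma~\ref{elem}(3), $c\equiv\pm1\pmod8$. So if $c>1$, then $S$ is linear or unitary and $7\le c\le m$. Then $d\ge(q-1)^{3m^2/7}/m$, contrary to Lemma~\ref{roots}.

Let $q=4$. Then $k=1$ and $c\in\{1,3,5\}$. If $c\ne3$, then $d\equiv3\pmod4$ makes $e_1$ odd, and so $3\mid d$. Hence $c=3$ and $e_1$ is even. As $3\nmid d$, we get $e_1=0$. Thus $C$ is split and $3d\ge4^D$. Here either $S=L_m(4)$ with $3\mid m$ and $D\ge m^2/3$, or $S=E_6(4)$ with $D\ge24$. In both cases $3\nu<\frac43\cdot4^{2h-2}$, so \eqref{classbound} gives $D\le2h-1$. This leaves only $L_3(4)$, which was excluded in Proposition~\ref{altspor}.
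\end{proof}

\begin{claim}\label{k1}
We have $k=1$.
\end{claim}
\begin{proof}
Suppose that $k\ge7$. Then $q\ge8$, so $c=1$, and $k$ divides $f$. Thus $q\ge2^k\ge128$. As $d\equiv\pm k\pmod q$, we have $(d+1)_2\le k+1$. Lemma~\ref{roots} gives $\psi(1)<4q^{h'-1}$. Since $(q-1)^{5/4}>3q$, it follows from \eqref{degree} that $h'=2$ or $D<\frac54(h'-1)$.

Let us compare this with the possible values of $D$.
\begin{itemize}
\item In $L_m(q)$ and $U_m(q)$ we have $h=m$. By \eqref{typeA}, $D\ge2m-3$ or $m=D=4$.
\item In $Sp_{2m}(q)$ we have $h=m+1$ and $D\ge2m-1$.
\item In $\Omega^\pm_{2m}(q)$, $m\ge4$, we have $h=2m-2$. Either $C$ has type $D_{m-1}T_1$, or $D\ge9$ for $m=4$ and $D\ge\min\{4m-7,\binom m2\}$ for $m\ge5$.
\item In ${}^3D_4$, $F_4$, $E_6^\pm$, $E_7$, $E_8$ we have $h=6,9,12,18,30$ and $D\ge9,15,16,27,57$ respectively.
\item In $G_2$ we have $h=4$. Either $D\ge5$, or $C$ has type $A_2$.
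\end{itemize}
So only four cases remain. If $C$ has type $A_2$ in $G_2$, then the class of $s$ is unique and $k=1$. If $C$ has type $D_{m-1}T_1$ in $\Omega_{2m}^\epsilon(q)$, then
\begin{equation}\label{Dm}
\psi(1)=\frac{(q^m-\epsilon)(q^{m-1}+\epsilon\delta)}{q-\delta},\qquad\delta=\pm1,
\end{equation}
which exceeds $4q^{2m-3}$. If $S=L_2(q)$, then $\psi(1)=q\pm1$. By Lemma~\ref{odd}, the odd part of $d+1$ divides $q\mp1$, and hence it divides $2k\pm1$. So $d+1\le(k+1)(2k+1)<k(q-1)$, which is absurd. If $S=U_3(q)$, then $D=3$ and $|S|_{2'}/\psi(1)\le(q+1)^2$. So $d+1\le(k+1)(q+1)^2<k(q-1)^3$, again a contradiction.
\end{proof}

We now take $G=S$. If $q\ge8$, then $d\equiv-1\pmod 8$ shows that $e_1$ is odd. So $q-1$ divides $d$, and $f$ is odd. Thus $f$ is odd in all cases, $3$ divides $\Phi_2(q)$ and $\Phi_6(q)$, and $5$ divides $\Phi_4(q)$. Unless $S=U_m(2)$, we have $c=1$, and therefore
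\begin{equation}\label{e246}
e_2=e_4=e_6=0 .
\end{equation}
This also holds for $Sp_{2m}(2)$, where the product in \eqref{degree} is a divisor of $d$.

\begin{claim}\label{list}
We have $q\ge8$, and $(S,d)$ is one of the following pairs.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c}
S&d&D&h\\\hline
{}^3D_4(q)&(q^3-1)\Phi_3(q)\Phi_{12}(q)&9&6\\
E_7(q)&(q^5-1)(q^9-1)(q^{14}-1)/(q+1)&27&18\\
Sp_{2m}(q),\ m\ge3&(q^{2m}-1)/(q+1)&2m-1&m+1\\
\Omega_{2m}^\epsilon(q),\ m\ge4&(q^m-\epsilon)(q^{m-2}+\epsilon)(q^{2m-2}-1)/\big((q+1)(q^2-1)\big)&4m-7&2m-2\\
L_6(q)&(q-1)(q^3-1)(q^5-1)&9&6
\end{array}
$$
\end{claim}
\begin{proof}
1. Let $S$ be exceptional. By \eqref{e246}, $C$ contains Sylow $\Phi_j$-tori for $j=2,4,6$. In types $F_4$, $E_6^\pm$ and $E_8$, the centralizers of two of these tori are maximal tori with coprime order polynomials. So $C$ is semisimple. As $s$ has odd order, $C$ has type $A_2^2$ in $F_4$, type $A_2^3$ in $E_6^\pm$, and type $A_8$, $A_2E_6$ or $A_4^2$ in $E_8$. None of these has $e_2=e_4=0$.

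In types $G_2$, ${}^3D_4$ and $E_7$, the lists of centralizers \cite{Der} leave only the groups $C^F$ of types ${}^2A_2(q)$, ${}^2A_2(q)\cdot\Phi_6(q)$ and ${}^2E_6(q)\cdot\Phi_2(q)$ respectively. The first gives $d=q^3-1$, contrary to Lemma~\ref{elem}(4). The other two give the first two rows. Here $q\ne2$, since for $q=2$ these degrees are divisible by $13$ and $43$.

\smallskip
2. Let $S=Sp_{2m}(q)$, $m\ge2$, and first let $s\ne1$. Since $e_2=0$, the group $C^F$ is a product of $Sp_{2j}(q)$ and groups $GU_{b_i}(q)$ with $\sum b_i=m-j$. The condition $e_4=0$ reads
$$\lfloor j/2\rfloor+\sum_i\lfloor b_i/4\rfloor=\lfloor m/2\rfloor .$$
So $j=m-1$ and $m$ is odd. For $q\ge8$ we get the third row. For $q=2$, the degree $d$ is divisible by $(4^m-1)/3\equiv5\pmod 8$.

Now let $s=1$. Then $q=2$, and $\chi$ is a nontrivial unipotent character of odd degree. By \cite[Theorem 6.8]{Malle}, $d$ is $(2^m\pm1)(2^{m-1}\pm1)/3$ or $(2^m\pm1)(2^{m-1}\mp1)$. As $d\ge119$, we have $m\ge4$, and the first two numbers are $3$ modulo $8$. In the other two cases, $1+\chi$ is the permutation character on the quadratic forms of one type. A transvection $u$ fixes $2^{2m-2}$ of these forms. So $\chi(u)>d/3$, contrary to Lemma~\ref{small}(1).

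\smallskip
3. Let $S=\Omega_{2m}^\epsilon(q)$, $m\ge4$. Since $e_2=0$, the group $C^F$ is a product of $\Omega^\pm_{2j}(q)$, groups $GU_{b_i}(q)$, and at most one $GL_1(q)$. The multiplicity of $\Phi_4$ in $|\Omega_{2j}^\epsilon(q)|$ is $\lfloor j/2\rfloor$, except that it is $j/2-1$ when $j$ is even and $\epsilon\ne(-1)^{j/2}$. Its multiplicity in $|GU_b(q)|$ is $\lfloor b/4\rfloor$. Hence $e_4=0$ forces $m-j\le2$.

If $m-j=1$, then $d$ is given by \eqref{Dm}. For $q\ge8$ it is $1$ modulo $8$. For $q=2$ we have $\delta=-1$, and it is $3$ modulo $8$. So $m-j=2$. For $q=2$ we get $d=(2^m-\epsilon)(2^{m-2}+\epsilon)(4^{m-1}-1)/9$, which is divisible by $(4^{m-1}-1)/3\equiv5\pmod8$. For $q\ge8$, the remaining factor of $C^F$ is $GU_2(q)$, $GU_1(q)^2$ or $GU_1(q)\times GL_1(q)$. Only the first has $e_1$ odd, and it gives the fourth row.

\smallskip
4. Let $S=L_m(2)$. Since $e_2=0$, we have $C^F=GL_a(2)\times GL_b(4)$, and
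$$d=\binom{\lfloor m/2\rfloor}{b}_4\ \prod_{a<i\le m,\ i\text{ odd}}(2^i-1).$$
The Gaussian binomial coefficient is $5$ modulo $8$ unless $b=\lfloor m/2\rfloor$. So $a\le1$. For $m\le8$ we get $d\in\{7,217,27559\}$, and none of these is $t^2-2$ with $t\ge11$. For $m\ge9$, the number $d$ exceeds the bound $\frac{12}5(2^m-1)(2^{m-1}-1)$ in \eqref{classbound}.

\smallskip
5. Let $S=U_m(2)$, $m\ge4$. The element $s$ centralizes a Sylow $3$-subgroup of $G^*$, so it is diagonal in an orthonormal basis. Thus $cd$ is, up to sign, the Gaussian multinomial coefficient $\binom{m}{a,b,b}_{-2}$, where $c\in\{1,3\}$.

For an odd prime $\ell$ we have $\Phi_\ell(-2)=(2^\ell+1)/3\equiv3\pmod8$, and this number is prime to $3$ if $\ell>3$. If $b\ge3$, then it divides $d$ for any prime $\ell$ with $b<\ell<2b$. If $b=1$, then $c=1$, and it divides $d$ for any odd prime $\ell$ dividing $m(m-1)$. If $b=2$, then $\Phi_4(-2)=5$ divides $d$. Each case contradicts Lemma~\ref{elem}(3).

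\smallskip
6. Let $S=L_m(q)$ or $U_m(q)$, with $q\ge8$. By \eqref{typeA}, we have $D\ge\frac87(2m-2)$ unless $b=1$ or $(a,b)\in\{(0,2),(1,2),(0,3)\}$. Outside these cases $m\ge6$. Since $(q-1)^{8/7}>1.15q$ and $1.15^{10}>3.2$, we then contradict \eqref{degree} and Lemma~\ref{roots}.

Let $b=1$. With $\epsilon=1$ in the linear case and $\epsilon=-1$ in the unitary case,
$$d=\frac{(q^m-\epsilon^m)(q^{m-1}-\epsilon^{m-1})}{(q-\epsilon)(q\pm1)} .$$
For $L_2(q)$ and $L_3(q)$, the parity of $e_1$ gives $d=q-1$ and $d=q^3-1$, contrary to Lemma~\ref{elem}(4). For $U_3(q)$ we have $e_6=1$. If $m\ge4$, then $e_4=e_6=0$ shows that neither $m$ nor $m-1$ is divisible by $4$ or by $6$. So $m\ge10$ and $a\ge8$, contrary to Lemma~\ref{eigenspace}.

In the three remaining cases, $m\in\{4,5,6\}$ and every eigenvalue has multiplicity at most $3$. If $S$ is unitary, then $e_2=0$ makes $C$ a product of unitary groups of dimension at most $3$, so $e_4>0$. If $S$ is linear, then \eqref{e246} forces the centralizer in $GL_m(q)$ to be $GL_2(q^2)$, $GL_2(q^2)\times GL_1(q)$ or $GL_3(q^2)$. The first two have $e_1=2$, and the third gives the last row.
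\end{proof}

In every row of the table in Claim~\ref{list} we have $d\equiv-1\pm q\pmod{q^2}$. So $(d+1)_2=q$, and Lemma~\ref{roots} gives
$$(q-1)^D\le d<3.2\,q^h .$$
This is false in every row for $q\ge8$. The closest case is $Sp_6(8)$, where $7^5>3.2\cdot8^4$.

Thus $p\ne2$. Together with Propositions~\ref{almostsimple}, \ref{altspor} and \ref{oddchar}, this proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{covers}}\label{proofcovers}

(1) Let $r=2$. The two vertices of a fibre correspond to two opposite vectors on one of the $n$ lines, and the automorphisms of $\Gamma$ act on the lines by isometries. By Theorem~\ref{main}, $d\in\{2,3,7,23\}$. In each of these dimensions the set of lines is unique, and $\Gamma$ is the double cover defined by its Seidel matrix or by the negative of that matrix. For $d=2$ only one sign gives a connected graph, and for $d=3$ the two signs give isomorphic graphs. We obtain the six graphs listed.

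(2) Let $K_0$ be a subgroup of index $2$ in $K$ that is normalized by $G$. The quotient of $\Gamma$ by $K_0$ is a double cover with the same eigenvalues \cite{GH}. It is extremal, and $G$ acts on it transitively on fibres. By (1), $n\in\{3,6,28,276\}$. The feasibility conditions in \cite[Section 6]{CGSZ} show that for even $r\ge4$ either $(n,r,\mu)=(28,4,8)$ or $n\ge276$.

Suppose that $n=276$. Then $G$ induces on the fibres a transitive subgroup of $Co_3$. The only maximal subgroups of $Co_3$ of order divisible by $23$ are the groups $M_{23}$, which have orbits of lengths $23$ and $253$ \cite{Atlas}. So $G$ induces $Co_3$ and is doubly transitive on the fibres. Hence $KG$ is transitive on the arcs of $\Gamma$. By Tsiovkina's classification (\cite{Tsi24}; see \cite[Section 1]{Tsi}), an arc-transitive extremal cover with $276$ fibres has $r=2$, a contradiction.

Finally, if the Sylow $2$-subgroup of $K$ is cyclic, then $K$ has a unique subgroup of index $2$, and $G$ normalizes it. \qed

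\end{document}
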